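\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\bd}{{\partial\Omega}}
\newcommand{\Proof}{\noindent{\it Proof.} }
\newcommand{\Remark}{\medskip\noindent{\it Remark.} }
\newcommand{\Step}[1]{\smallskip\noindent{\it Step #1.}}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{\bf A short existence proof for a class of quasilinear equations with boundary measure data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\it 2010 Mathematics Subject Classification:} 35J62, 35J25, 31C15.\smallskip

\noindent{\it Keywords:} Gradient terms, boundary measures, Bessel capacities, Green kernel, contraction principle.

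\begin{abstract}
Bidaut-V\'eron and V\'eron proved that, for $p>1$, $1<q<2$ and $m>0$, the equation (E) $-\Delta u+m|\nabla u|^q-u^p=0$ has a solution in a bounded smooth domain with boundary value $\epsilon\mu$, provided the measure $\mu\geq0$ is dominated by two Bessel capacities and $\epsilon$ is small. We obtain this theorem from the classical bounds for the Green and Poisson kernels, the inequalities of Minkowski and Hardy, and one application of the contraction principle. The argument is the same for subcritical and supercritical exponents, and it allows any real $m$.
\end{abstract}

\tableofcontents

\section{Introduction}

This note is concerned with the solvability of the problem
\begin{equation}\label{pb}
\begin{aligned}
-\Delta u+m|\nabla u|^q-u^p&=0&&\text{in }\Omega,\\
u&=\mu&&\text{on }\bd,
\end{aligned}
\end{equation}
where $\Omega\subset\R^N$, $N\geq2$, is a bounded smooth domain, $p>1$, $1<q<2$, and $\mu$ is a nonnegative Radon measure on $\bd$.

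The two nonlinear terms were first studied separately, in the equations
\begin{equation}\label{aux}
-\Delta w=w^p\qquad\text{and}\qquad-\Delta v+m|\nabla v|^q=0.
\end{equation}
Bidaut-V\'eron and Vivier \cite{BVi} treated the first one for $p<\frac{N+1}{N-1}$, and Nguyen Phuoc and V\'eron \cite{NV} the second one for $q<\frac{N+1}{N}$. For larger exponents the boundary measure must not be too concentrated. Sufficient conditions involving Bessel capacities were found by Bidaut-V\'eron, Hoang, Nguyen and V\'eron \cite{BHNV}. The mixed problem (\ref{pb}) was then solved by Bidaut-V\'eron and V\'eron \cite{BV}, with the following notion of solution. We write $\rho(x)={\rm dist}(x,\bd)$ and $L^1_\rho(\Omega)=L^1(\Omega;\rho\,dx)$, and ${\bf n}$ is the outward unit normal.

\begin{definition}\label{def}
A function $u\geq0$ is a weak solution of (\ref{pb}) if $u\in L^1(\Omega)$, both $u^p$ and $|\nabla u|^q$ belong to $L^1_\rho(\Omega)$, and
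$$\int_\Omega\big(-u\Delta\zeta+(m|\nabla u|^q-u^p)\zeta\big)dx=-\int_\bd\frac{\partial\zeta}{\partial{\bf n}}\,d\mu$$
for every $\zeta$ in $\mathbb X(\Omega)=\{\zeta\in C^1(\overline\Omega):\zeta=0\text{ on }\bd,\ \Delta\zeta\in L^\infty(\Omega)\}$.
\end{definition}

Let $\PP$ and $\GG$ be the Poisson and Green operators of $\Omega$, and let $Cap^\bd_{\alpha,b}$ be the Bessel capacity on $\bd$, whose definition is recalled in Section 2.1. Our purpose is to give a direct proof of the main existence result of \cite{BV}, Theorem 1.6 of that article. It is stated there for $m>0$ and without estimate (\ref{est}).

\begin{theorem}\label{main}
Let $p>1$, $1<q<2$ and $m\in\R$. Let $\mu$ be a nonnegative measure on $\bd$ such that, for some $C_0>0$,
\begin{equation}\label{hyp}
\mu(K)\leq C_0\min\Big\{Cap^\bd_{\frac{2-q}{q},q'}(K),\,Cap^\bd_{\frac2p,p'}(K)\Big\}\quad\text{for all compact }K\subset\bd.
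\end{equation}
Then there exist $\epsilon_0,c>0$, depending only on $\Omega,p,q,m$ and $C_0$, such that for $0<\epsilon\leq\epsilon_0$ problem (\ref{pb}) with boundary value $\epsilon\mu$ has a weak solution $u\in C^1(\Omega)$. This solution satisfies
\begin{equation}\label{est}
\big|u-\epsilon\PP[\mu]\big|+\rho\,\big|\nabla(u-\epsilon\PP[\mu])\big|\leq c\,\epsilon^{\min\{p,q\}}\,\PP[\mu]\quad\text{in }\Omega.
\end{equation}
\end{theorem}

The proof in \cite{BV} takes solutions $v\leq w$ of the two equations (\ref{aux}) from \cite{BVi,NV,BHNV}. A theorem on sub- and supersolutions of quasilinear equations provides a solution between them, whose boundary trace and gradient integrability are established afterwards. Most of the difficulty lies in \cite{BHNV}. That article applies the theory of Kalton and Verbitsky \cite{KV} to a family of kernels, after checking a quasi-metric inequality and two volume conditions. It then identifies the resulting capacities with Bessel capacities through an equivalence of norms of Wolff type.\smallskip

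We use none of these results, and we do not solve the equations (\ref{aux}). For a measure $\nu\geq0$ on $\bd$ put
$$H[\nu](x)=\int_\bd\frac{d\nu(z)}{|x-z|^N},\qquad x\in\Omega,$$
and write $H=H[\mu]$. We look for $u$ such that $|u|/\rho+|\nabla u|$ is at most a small multiple of $H$. Then $\rho|u|^p$ and $\rho|\nabla u|^q$ are both controlled by an expression $\rho^aH^s$, so one estimate serves for the two terms. The definition of the capacity and Minkowski's inequality give an integral bound for this expression (Lemma \ref{L1}). Hardy's inequality turns it into a pointwise bound for its potential (Lemma \ref{L2}). The equation is then solved by contraction.\smallskip

Several ideas come from earlier work. The role of the inequality $\GG[(\PP[\mu])^p]\leq C\PP[\mu]$ was brought out in \cite{BVi,BY}. Passing from a capacitary condition to a pointwise one through an integral bound for restrictions of $\mu$, and splitting $\mu$ into a near and a far part, follows the scheme of Maz'ya and Verbitsky \cite{MaV}, Verbitsky and Wheeden \cite{VW} and Kalton and Verbitsky \cite{KV}. Hansson, Maz'ya and Verbitsky \cite{HMV} solved equations with gradient terms and interior measures by iteration under pointwise bounds, and the bounds that we impose on $u$ and $\nabla u$ are those of \cite{BHNV}. For $N\geq3$ the statements of our two lemmas are essentially contained in \cite{BHNV}. The contribution of this note is their short proofs, and the direct route from them to Theorem \ref{main}.

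\section{Potential estimates}

In this section $s>1$ and $\alpha>0$ are fixed, and
\begin{equation}\label{a}
a=s(\alpha+1)-1>0,\qquad R=2\,{\rm diam}\,\Omega.
\end{equation}
We denote by $\mu_E$ the restriction of $\mu$ to a Borel set $E$. The constants $C$ depend only on $\Omega$ (with its charts), the exponents and $C_0$.

\subsection{Kernels and capacities}

We need the following classical facts about the Laplacian in a bounded smooth domain (see \cite{Wi,GW,MV}, and \cite{DS} for Green function estimates which include $N=2$). The Poisson and Green kernels satisfy
\begin{equation}\label{P}
C^{-1}\frac{\rho(x)}{|x-z|^N}\leq P(x,z)\leq C\frac{\rho(x)}{|x-z|^N},
\end{equation}
\begin{equation}\label{G0}
\frac{G(x,y)}{\rho(x)}+|\nabla_xG(x,y)|\leq\frac{C}{|x-y|^{N-1}}\min\Big\{1,\frac{\rho(y)}{|x-y|}\Big\}.
\end{equation}
If $f\in L^1_\rho(\Omega)\cap C(\Omega)$, then $\GG[f]\in C^1(\Omega)$, and its gradient is obtained by differentiating the kernel. For a bounded measure $\nu$ on $\bd$, the function $u=\GG[f]+\PP[\nu]$ belongs to $L^1(\Omega)$ and
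\begin{equation}\label{lin}
-\int_\Omega u\Delta\zeta\,dx=\int_\Omega f\zeta\,dx-\int_\bd\frac{\partial\zeta}{\partial{\bf n}}\,d\nu\quad\text{for all }\zeta\in\mathbb X(\Omega).
\end{equation}
Since $|x-y|+\rho(x)\leq3\max\{|x-y|,\rho(y)\}$, estimate (\ref{G0}) gives
\begin{equation}\label{G}
\frac{G(x,y)}{\rho(x)}+|\nabla_xG(x,y)|\leq Ck(x,y)\rho(y),\quad\text{where }\ k(x,y)=\frac{|x-y|^{1-N}}{|x-y|+\rho(x)}.
\end{equation}

Let $g_\alpha$ be the Bessel kernel of order $\alpha$ in $\R^{N-1}$, which we also regard as a function of the radius. It is continuous from $[0,\infty)$ to $(0,\infty]$, and on any bounded interval $g_\alpha(r)$ is comparable to
\begin{equation}\label{bes}
r^{\alpha+1-N}\ \text{ if }\alpha<N-1,\qquad\ln(2+\tfrac1r)\ \text{ if }\alpha=N-1,\qquad1\ \text{ if }\alpha>N-1,
\end{equation}
see \cite[Section 1.2]{AH}. For $b>1$ and a compact set $K\subset\R^{N-1}$,
$$Cap_{\alpha,b}(K)=\inf\big\{\|f\|^b_{L^b(\R^{N-1})}:f\geq0,\ g_\alpha*f\geq1\text{ on }K\big\}.$$
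Fix finitely many bi-Lipschitz charts $T_i$, mapping open subsets $U_i$ of $\bd$ onto the unit ball $B'$ of $\R^{N-1}$, and compact sets $K_i\subset U_i$ which cover $\bd$. As in \cite{BHNV}, for a compact set $K\subset\bd$,
$$Cap^\bd_{\alpha,b}(K)=\sum_iCap_{\alpha,b}\big(T_i(K\cap K_i)\big).$$

\subsection{The integral estimate}

\begin{lemma}\label{L1}
Assume that $\mu(K)\leq C_0\,Cap^\bd_{\alpha,s'}(K)$ for all compact $K\subset\bd$. Then
\begin{equation}\label{test}
\int_\Omega H[\mu_E]^s\rho^a\,dy\leq C\mu(E)\quad\text{for every Borel set }E.
\end{equation}
\end{lemma}

\Proof For $\xi\in\bd$ set $J[\nu](\xi)=\int_\bd g_\alpha(|\xi-z|)\,d\nu(z)$, and write $J[f]$ when $d\nu=f\,dS$. We show that
\begin{equation}\label{two}
\int_\Omega H[\mu_E]^s\rho^a\,dy\leq C\int_\bd J[\mu_E]^s\,dS\leq C\mu(E).
\end{equation}

\Step{1: the first inequality} Every $y\in\Omega$ can be written $y=\xi-t{\bf n}(\xi)$, where $t=\rho(y)$ and $\xi$ is a boundary point nearest to $y$. For $z\in\bd$ we have $t\leq|y-z|$, hence $t+|\xi-z|\leq3|y-z|$. The map $(\xi,t)\mapsto\xi-t{\bf n}(\xi)$ has bounded Jacobian on $\bd\times(0,R)$, so the area formula gives
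$$\int_\Omega H[\mu_E]^s\rho^a\,dy\leq C\int_\bd\int_0^R\Big(\int_\bd\frac{d\mu_E(z)}{(t+|\xi-z|)^N}\Big)^st^a\,dt\,dS(\xi).$$
By (\ref{a}) and (\ref{bes}), for $0\leq r\leq R$,
$$\Big(\int_0^R\frac{t^a\,dt}{(t+r)^{Ns}}\Big)^{1/s}\leq\Big(\int_r^{2R}\tau^{s(\alpha+1-N)}\frac{d\tau}{\tau}\Big)^{1/s}\leq Cg_\alpha(r).$$
Minkowski's integral inequality in $L^s((0,R);t^adt)$ therefore bounds the above integral in $t$ by $CJ[\mu_E](\xi)^s$.

\Step{2: the second inequality} Let $f\geq0$ with $\|f\|_{L^{s'}(\bd)}\leq1$. Put $f_i=1+f\circ T_i^{-1}$ in $B'$ and $f_i=0$ elsewhere. Then
$$\|f_i\|_{L^{s'}(\R^{N-1})}\leq C\qquad\text{and}\qquad J[f](z)\leq C\,(g_\alpha*f_i)(T_iz)\quad\text{for }z\in K_i.$$
Indeed, in the integral over $U_i$ we change variables and use (\ref{bes}). The integral over $\bd\setminus U_i$ is at most $C\|f\|_{L^1(\bd)}\leq C$, whereas $g_\alpha*{\bf 1}_{B'}$ has a positive lower bound in $B'$.

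By the definition of the capacity, any compact subset of the open set $\{J[f]>\lambda\}$ thus has capacity at most $C\lambda^{-s'}$. Hence $\mu(\{J[f]>\lambda\})\leq C\lambda^{-s'}$ for all $\lambda>0$, and by Fubini's theorem
$$\int_\bd fJ[\mu_E]\,dS=\int_EJ[f]\,d\mu\leq\int_0^\infty\min\{\mu(E),C\lambda^{-s'}\}\,d\lambda\leq C\mu(E)^{1/s}.$$
Taking the supremum over $f$ completes the proof of (\ref{two}).\fin

\subsection{The pointwise estimate}

We use Hardy's inequality in the following form: for measurable $\theta\geq0$,
\begin{equation}\label{hardy}
\int_0^R\Big(\int_t^R\theta(\tau)\frac{d\tau}{\tau}\Big)^st^{a}\,\frac{dt}{t}\leq\Big(\frac sa\Big)^s\int_0^R\theta(t)^s\,t^{a}\,\frac{dt}{t}.
\end{equation}

\begin{lemma}\label{L2}
If $\mu$ satisfies (\ref{test}), then
\begin{equation}\label{point}
\int_\Omega k(x,y)H(y)^s\rho(y)^a\,dy\leq CH(x)\quad\text{for all }x\in\Omega.
\end{equation}
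\end{lemma}

\Proof Fix $x\in\Omega$. Let $d=\rho(x)$, let $B_t$ be the open ball of centre $x$ and radius $t$, and set
$$\mu_t=\mu_{B_t},\qquad\theta(t)=\frac{\mu(B_t)}{t^N},\qquad\Theta(t)=\int_t^R\theta(\tau)\frac{d\tau}{\tau}.$$
By Fubini's theorem,
\begin{equation}\label{Hx}
H(x)=N\int_0^\infty\theta(t)\frac{dt}{t}.
\end{equation}
As $\Omega$ is smooth, $B_t\cap\Omega$ contains a ball of radius $t/C$ when $0<t\leq R$, so that $\int_{B_t\cap\Omega}\rho^a\,dy\geq t^{N+a}/C$. Moreover $H[\mu_t]\geq2^{-N}\theta(t)$ in $B_t\cap\Omega$. Thus (\ref{test}) with $E=B_t$ yields
\begin{equation}\label{growth}
\theta(t)^s\,t^a\leq C\theta(t)\quad\text{for }0<t\leq R.
\end{equation}

For $y\in\Omega\setminus\{x\}$ write $r=|x-y|$. If $z\in\bd\setminus B_{2r}$, then $|y-z|\geq\frac12|x-z|$ and $\frac{r+d}2\leq|x-z|\leq\frac R2$. Therefore
$$\frac1{|y-z|^N}\leq C\int_{|x-z|}^R\frac{d\tau}{\tau^{N+1}}=C\int_{(r+d)/2}^R{\bf 1}_{B_\tau}(z)\frac{d\tau}{\tau^{N+1}}.$$
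Integrating with respect to $\mu$ on $\bd\setminus B_{2r}$, we obtain
\begin{equation}\label{split}
H(y)\leq H[\mu_{2r}](y)+C\,\Theta\big(\tfrac{r+d}2\big).
\end{equation}
It suffices to estimate the contribution of each of these two terms to (\ref{point}).

\Step{1: the near part} We have $k(x,y)\leq r^{-N}=N2^N\int_{2r}^\infty t^{-N-1}dt$, and $\mu_{2r}\leq\mu_t$ for $t\geq2r$. By (\ref{test}),
$$\int_\Omega k(x,y)H[\mu_{2r}](y)^s\rho(y)^a\,dy\leq C\int_0^\infty\Big(\int_\Omega H[\mu_t]^s\rho^a\,dy\Big)\frac{dt}{t^{N+1}}\leq C\int_0^\infty\theta(t)\frac{dt}{t}.$$

\Step{2: the far part} We use $\rho(y)\leq r+d$ and polar coordinates centred at $x$, then (\ref{hardy}) and (\ref{growth}):
\begin{align*}
\int_\Omega k(x,y)\,\Theta\big(\tfrac{r+d}2\big)^s\rho(y)^a\,dy
&\leq C\int_0^{R/2}\Theta\big(\tfrac{r+d}2\big)^s(r+d)^{a-1}dr\leq C\int_0^R\Theta(t)^s\,t^a\frac{dt}{t}\\
&\leq C\int_0^R\theta(t)^s\,t^a\frac{dt}{t}\leq C\int_0^R\theta(t)\frac{dt}{t}.
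\end{align*}
By (\ref{Hx}), both contributions are at most $CH(x)$.\fin

\section{The problem with measure data}

\noindent{\it Proof of Theorem \ref{main}.} If $\mu=0$ we take $u=0$. Otherwise $H$ is positive and continuous in $\Omega$, and the functions $u\in C^1(\Omega)$ such that
$$\|u\|:=\sup_\Omega\frac1H\Big(\frac{|u|}{\rho}+|\nabla u|\Big)<\infty$$
form a Banach space. The function $h=\PP[\mu]$ is positive and harmonic, hence $|\nabla h|\leq Nh/\rho$. By (\ref{P}) there is $A=A(\Omega)$ such that
\begin{equation}\label{h}
\|h\|\leq A\qquad\text{and}\qquad\rho H\leq Ah.
\end{equation}

\Step{1: the linear estimate} Set $W=(\rho H)^p+H^q$, so that $\rho W=\rho^{p+1}H^p+\rho H^q$. By (\ref{hyp}), Lemmas \ref{L1} and \ref{L2} apply with
$$(s,\alpha,a)=\big(p,\tfrac2p,p+1\big)\qquad\text{and}\qquad(s,\alpha,a)=\big(q,\tfrac{2-q}q,1\big).$$
The first lemma, with $E=\bd$, shows that $W\in L^1_\rho(\Omega)$. The second one, together with (\ref{G}), shows that for $f\in C(\Omega)$ and $\lambda\geq0$,
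\begin{equation}\label{GW}
|f|\leq\lambda W\ \Longrightarrow\ \|\GG[f]\|\leq C\lambda.
\end{equation}

\Step{2: the fixed point} Let $F(u)=|u|^p-m|\nabla u|^q$ and $\gamma=\min\{p,q\}>1$. If $\|u\|,\|v\|\leq\delta\leq1$, the mean value theorem gives
\begin{equation}\label{lip}
|F(u)-F(v)|\leq(p+|m|q)\,\delta^{\gamma-1}\|u-v\|\,W.
\end{equation}
By (\ref{GW}) there is $L=L(\Omega,p,q,m,C_0)$ such that
\begin{equation}\label{contr}
\|\GG[F(u)]-\GG[F(v)]\|\leq L\delta^{\gamma-1}\|u-v\|,\qquad\|\GG[F(u)]\|\leq L\delta^\gamma.
\end{equation}
Take $\delta=2A\epsilon$, and choose $\epsilon_0$ so that $\delta\leq1$ and $L\delta^{\gamma-1}\leq\frac12$ for $0<\epsilon\leq\epsilon_0$. By (\ref{h}) and (\ref{contr}), the map $u\mapsto\epsilon h+\GG[F(u)]$ sends the ball $\{\|u\|\leq\delta\}$ into itself and is a contraction there. Its fixed point satisfies
$$u=\PP[\epsilon\mu]+\GG[F(u)]\qquad\text{and}\qquad\|u-\epsilon h\|\leq L(2A\epsilon)^\gamma.$$
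Since $\rho H\leq Ah$, estimate (\ref{est}) holds with $c=AL(2A)^\gamma$. We decrease $\epsilon_0$ so that $c\,\epsilon_0^{\gamma-1}\leq\frac12$. Then $u\geq\frac\epsilon2h>0$, and so $F(u)=u^p-m|\nabla u|^q$. Finally $u^p+|\nabla u|^q\leq W\in L^1_\rho(\Omega)$, and by (\ref{lin}) $u$ is a weak solution with boundary value $\epsilon\mu$.\fin

\Remark If $\alpha s'>N-1$, then $g_\alpha\in L^s(\R^{N-1})$, and by H\"older's inequality the $Cap^\bd_{\alpha,s'}$-capacities of nonempty sets have a positive lower bound. Hence every bounded measure satisfies the part of (\ref{hyp}) involving $p$ when $p<\frac{N+1}{N-1}$, and the part involving $q$ when $q<\frac{N+1}{N}$. The subcritical statements of \cite[Corollary 1.7]{BV} are therefore special cases of Theorem \ref{main}.

\Remark The nonlinearity was used only through its continuity, $F(0)=0$ and (\ref{lip}), so the signs of its two terms play no role. With $F(u)=M|\nabla u|^q-|u|^p$, the same proof gives the existence result of \cite[Theorem 1.3]{BGV} for the equation $-\Delta u+u^p-M|\nabla u|^q=0$.

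\end{document}
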